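\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ubm}{{\underline{\bm}}}
\newcommand{\ubj}{{\underline{\bj}}}
\newcommand{\ct}{\operatorname{ct}}

\title{Cyclic quiver varieties and the q-Fock space:\\ a short proof of Nagao's isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The quantum toroidal algebra of type $A$ acts on the equivariant K-theory of the cyclic quiver varieties and on the q-Fock space.
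Nagao proved that the two modules are isomorphic, and that the torus fixed points go to explicit multiples of vectors built from nonsymmetric Macdonald polynomials.

We give a short proof of this theorem, including the explicit multiples.
A dimension count produces the isomorphism.
It is then determined by one matrix element for each Young diagram, and this element can be read off from Hayashi's formula for the Chevalley generators.
\end{abstract}

\tableofcontents

\section{Introduction}

The equivariant K-groups of \textbf{quiver varieties} carry actions of quantum loop algebras (\cite{nakajima}).
For the cyclic quiver the algebra is the quantum toroidal algebra of type $A$.
When the framing is one-dimensional, the torus fixed points give a basis $\{b_\lambda\}$ indexed by Young diagrams, and Varagnolo-Vasserot computed the action in this basis (\cite{vv-k}).

The same algebra acts on the \textbf{q-Fock space} of \cite{hayashi} and \cite{kms}.
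This action was obtained by Varagnolo-Vasserot and Saito-Takemura-Uglov from Schur-Weyl duality for the double affine Hecke algebra (\cite{vv-schur}, \cite{vv-fock}, \cite{stu}).
The standard basis $\{u_\lambda\}$ is again indexed by Young diagrams, but the Cartan currents are not diagonal in it.

\medskip

Nagao identified the two modules in \cite{nagao}.
Using \textbf{nonsymmetric Macdonald polynomials} he defined eigenvectors $\Psi^\lambda$ in the q-Fock space, and he gave an isomorphism of the form
\[
N(\lambda)\,b_\lambda\longmapsto M(\lambda)\,\Psi^\lambda ,
\]
where $N(\lambda)$ is a product over hooks and $M(\lambda)$ is a monomial.
His proof first shows that the vectors $\Psi^\lambda$ are compatible with changing the number of variables and the charge.
It then computes the matrix elements of the generators in this basis, by means of the Hecke action on Macdonald polynomials, an induction and a residue identity.
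Finally it determines how $N$ and $M$ change when an arbitrary node is removed.

\medskip

We reverse the order of the argument and obtain the isomorphism first.
The K-theory module is irreducible, and the q-Fock space has the same highest weight and the same graded dimension, so the two are isomorphic.
An induction on $\lambda$ shows that $b_\lambda$ goes to a multiple of $\Psi^\lambda$.
To find the multiple we may then remove any one node of $\lambda$, and we choose the last node of the last row.
For this node the matrix element is a leading coefficient of $e_{i,0}$, or is determined by a leading coefficient of $e_{i,0}^{\,2}$.
The Hecke computation, the residue identity, the two compatibility lemmas and the formula for $M$ at a general node all become unnecessary.

\medskip

The vectors $\Psi^\lambda$ and the factors $N$ and $M$ are Nagao's.
So is the calculation of the eigenvalues, which we repeat in \ref{eigenvalue}; no result proved in \cite{nagao} is assumed.
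Comparing irreducible modules by their highest weights is a standard method.
For the toroidal algebra see Feigin-Jimbo-Miwa-Mukhin \cite{fjmm}, where irreducibility is deduced from a simple spectrum as it is here, and Tsymbaliuk \cite{tsymbaliuk}.
Together with the irreducibility of the q-Fock space (\cite{stu}), which we do not use, that method gives an abstract isomorphism but not the images of the fixed points.
The decomposition used in \ref{support} is due to Takemura-Uglov (\cite{tu}).
Reading an extreme Pieri coefficient from triangularity is a familiar device for Macdonald polynomials (\cite{macdonald}).
Among later works, Kodera \cite{kodera} compares the two bases for the affine Yangian, with a different calculation of the action, and Negu\c{t} \cite{negut} recovers the action of the quantum affine algebra on the Fock space from stable bases.

Section numbers of \cite{nagao} refer to the arXiv text of September 2007.
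That text has some inconsistent conventions, which affect the printed formula for $M(\lambda)$.
We point them out in Remarks \ref{fixed}, \ref{vectors} and \ref{main}.

\medskip

In \S\ref{prelim}--\S\ref{fock} we fix notation and recall the two modules.
The eigenvectors are treated in \S\ref{eigen}, and the theorem is proved in \S\ref{isom}.

\section{Preliminaries}\label{prelim}

\subsection{Quantum toroidal algebra}

\subsubsection{}

Fix $l\geq3$. Congruences are taken modulo $l$. The ground field is $\R=\C(s^{1/2},t^{1/2})$, and
\[
p=t^l,\qquad q=s^{1/2}t^{1/2},\qquad r=s^{-1/2}t^{1/2}.
\]
We put
\[
\theta(w)=\frac{qw-q^{-1}}{w-1},\qquad \bar\theta(w)=\theta(w^{-1}),\qquad \delta(w)=\sum_{n\in\Z}w^n .
\]
Note that $\bar\theta(w)\,\theta(q^{-2}w)=1$.
A superscript $\pm$ on a rational function of $z$ denotes its expansion in $z^{\mp1}$.

\subsubsection{}\label{algebra}

The \textbf{quantum toroidal algebra} $U$ is generated by the coefficients of series
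\[
e_i(z)=\sum_{n\in\Z}e_{i,n}z^{-n},\qquad f_i(z)=\sum_{n\in\Z}f_{i,n}z^{-n},\qquad K_i^\pm(z)\in U[[z^{\mp1}]]
\]
for $i\in\Z/l\Z=\{0,\ldots,l-1\}$.
The coefficients of the $K_i^\pm(z)$ commute, and the constant terms of $K_i^+(z)$ and $K_i^-(z)$ are mutually inverse.
Let $(a_{ij})$ be the Cartan matrix of type $\hat A_{l-1}$. Put $r_{i,i\pm1}=r^{\pm1}$, and $r_{ij}=1$ otherwise. Then
\begin{align}
(r_{ij}z-q^{a_{ij}}w)K_i^\pm(z)e_j(w)&=(r_{ij}q^{a_{ij}}z-w)e_j(w)K_i^\pm(z),\label{Ke}\\
(r_{ij}z-q^{-a_{ij}}w)K_i^\pm(z)f_j(w)&=(r_{ij}q^{-a_{ij}}z-w)f_j(w)K_i^\pm(z),\label{Kf}\\
(q-q^{-1})[e_i(z),f_j(w)]&=\delta_{ij}\,\delta(z/w)\bigl(K_i^+(w)-K_i^-(z)\bigr),\label{ef}\\
(z-q^2w)e_i(z)e_i(w)&=(q^2z-w)e_i(w)e_i(z).\label{ee}
\end{align}
We shall not use the remaining exchange relations or the Serre relations. They are listed in \cite[\S2]{stu}, where one should put $\kappa=r^{-1}$ and $q^{c/2}=1$.

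Let $U^+$, $U^-$ and $U^0$ be generated by the coefficients of the $e_i(z)$, the $f_i(z)$ and the $K_i^\pm(z)$ respectively.
Relations \eqref{Ke}--\eqref{ef} give $U=U^-U^0U^+$.

\subsection{Young diagrams}

\subsubsection{}

A partition $\lambda$ is identified with the set of \textbf{nodes} $(x,y)\in\Z_{\geq0}^2$ with $y<\lambda_{x+1}$. The node $(x,y)$ lies in row $x$.
Its \textbf{content} is $y-x$, and it is an \textbf{$i$-node} if $y-x\equiv i$.
In formulas, the node $(x,y)$ stands for the monomial $s^xt^y$.
We write $d_i(\lambda)$ for the number of $i$-nodes of $\lambda$, and $\ct(\lambda)$ for the sum of the contents of all its nodes.

The sets of addable and removable $i$-nodes are denoted by $A_{\lambda,i}$ and $R_{\lambda,i}$. Their elements are the \textbf{$i$-corners} of $\lambda$.
Distinct corners have distinct contents, and adding or removing an $i$-node does not change the set of $i$-corners.

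\subsubsection{}\label{maya}

The \textbf{Maya diagram} of $\lambda$ with charge $c$ is the sequence $\bk=(k_1>k_2>\cdots)$ with $k_a=\lambda_a-a+c$. The charge is $0$ unless we say otherwise.
There is an addable node of content $k$ exactly when $k-1\in\bk$ and $k\notin\bk$. There is a removable one exactly when $k\in\bk$ and $k-1\notin\bk$.
If $k=k_{x+1}$, then $q^{2x}t^k$ is the last node of row $x$ (when that row is nonempty), and $q^{2x}t^{k+1}$ is the first node outside $\lambda$ in that row.

Write each integer as
\[
k=j(k)-l\,(m(k)+1),\qquad 0\leq j(k)<l .
\]
We call $m(k)$ the \textbf{level} of $k$. Each level consists of $l$ consecutive integers.
Let $n_m(\lambda)$ be the number of entries of $\bk$ of level $m$.

\subsubsection{}\label{separate}

Put
\[
\Theta_{\lambda,i}(z)=\prod_{A\in A_{\lambda,i}}\theta(z/A)\prod_{R\in R_{\lambda,i}}\bar\theta(z/R).
\]

\begin{lem}
Let $\lambda\neq\mu$.
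\begin{enumerate}
\item[(1)] $\Theta_{\lambda,i}\neq\Theta_{\mu,i}$ for some $i$.
\item[(2)] If $|n_m(\lambda)-n_m(\mu)|<l$ for all $m$, then $\Theta_{\lambda,i}\neq\Theta_{\mu,i}$ for some $i\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
A corner $X$ contributes a pole at $X$. It contributes a zero at $q^{-2}X$ if it is addable, and at $q^2X$ if it is removable.
Different corners have different contents, so nothing cancels.
Hence $\Theta_{\lambda,i}$ determines $\chi_\lambda(k-1)-\chi_\lambda(k)$ for all $k\equiv i$, where $\chi_\lambda$ is the indicator function of the Maya diagram.

If $\Theta_{\lambda,i}=\Theta_{\mu,i}$ for all $i$, then $\chi_\lambda-\chi_\mu$ is constant, and hence zero.
If the equality holds for all $i\neq0$, then $\chi_\lambda-\chi_\mu$ is constant on each level. Where this constant is nonzero we have $|n_m(\lambda)-n_m(\mu)|=l$.
\end{proof}

\section{K-theory of quiver varieties}\label{ktheory}

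This section recalls the geometric module in the fixed point basis and checks that it is irreducible.

\subsection{The fixed point basis}

\subsubsection{}\label{fixed}

Let $\Z/l\Z\subset\mathrm{SL}_2(\C)$ act diagonally on $\C^2$, and let $\M$ be the union over $n$ of its fixed loci in the Hilbert schemes $(\C^2)^{[n]}$.
This is the union of the quiver varieties of type $\hat A_{l-1}$ with framing $(1,0,\ldots,0)$.
The torus $T=(\C^*)^2$ has the monomial ideals as its fixed points.
Their classes $b_\lambda$ form a basis of
\[
\K=\mathrm{K}^T(\M)\otimes_{\Z[s^{\pm1},t^{\pm1}]}\R .
\]
Hecke correspondences define an action of $U$ on $\K$. We use the normalization of \cite[3.2]{nagao}.

\begin{thm}[{\cite[Theorem 2, Lemma 8]{vv-k}}]
The action is given by $K_i^\pm(z)b_\lambda=\Theta_{\lambda,i}(z)^\pm b_\lambda$ and
\[
e_i(z)b_\lambda=\sum_{X\in R_{\lambda,i}}\delta(X/z)\,\mathsf e(\lambda,X)\,b_{\lambda\setminus X},\qquad
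f_i(z)b_\lambda=\sum_{X\in A_{\lambda,i}}\delta(X/z)\,\mathsf f(\lambda,X)\,b_{\lambda\cup X},
\]
where
\begin{align*}
\mathsf e(\lambda,X)&=(-r)^{-d_{i-1}(\lambda)}\prod_{A\in A_{\lambda,i}}\frac{1}{q(A^{-1}-X^{-1})}\prod_{R\in R_{\lambda\setminus X,i}}\bigl(q^{-1}R^{-1}-qX^{-1}\bigr),\\
\mathsf f(\lambda,X)&=(-r)^{d_{i-1}(\lambda)}\prod_{A\in A_{\lambda\cup X,i}}\bigl(q^2A^{-1}-X^{-1}\bigr)\prod_{R\in R_{\lambda,i}}\frac1{R^{-1}-X^{-1}} .
\end{align*}
\end{thm}

\begin{rem}
In \cite{nagao} the content is defined as $x-y$. The choice $y-x$ is the one for which these formulas satisfy \eqref{Ke}.
\end{rem}

\subsubsection{}\label{irreducible}

\begin{lem}
All $\mathsf e(\lambda,X)$ and $\mathsf f(\lambda,X)$ are nonzero, and $\K$ is irreducible.
\end{lem}

\begin{proof}
Each factor involves two nodes of different contents, so it is nonzero.
By Lemma \ref{separate} (1), every submodule is spanned by some of the $b_\lambda$.
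The corresponding set of diagrams is closed under adding and removing nodes.
\end{proof}

\section{Representation on the q-Fock space}\label{fock}

This section recalls the q-wedge spaces and states the three properties of the toroidal action that we use.

\subsection{The q-wedge space}

\subsubsection{}\label{operators}

Let $\sigma_a$ exchange $z_a$ and $z_{a+1}$. On $P_N=\R[z_1^{\pm1},\ldots,z_N^{\pm1}]$ consider the operators
\begin{gather*}
g_a=\frac{q^{-1}z_a-qz_{a+1}}{z_a-z_{a+1}}(\sigma_a-1)+q,\qquad
(\omega h)(z_1,\ldots,z_N)=h(pz_N,z_1,\ldots,z_{N-1}),\\
Y_a=q^{1-N}g_a^{-1}\cdots g_{N-1}^{-1}\,\omega\,g_1\cdots g_{a-1}.
\end{gather*}
The $Y_a$ are the \textbf{Dunkl-Cherednik operators}. They commute with each other, and their sum commutes with every $g_a$.
We also have $z_a=g_az_{a+1}g_a$.

\subsubsection{}\label{wedge}

Let $V$ have basis $v_0,\ldots,v_{l-1}$, and write $\bv_\bj=v_{j_1}\otimes\cdots\otimes v_{j_N}$.
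The Hecke algebra $\mathbf H_N$ acts on the right of $P_N$ by $T_a\mapsto-qg_a^{-1}$. It acts on the left of $V^{\otimes N}$, on the factors $a$ and $a+1$, by
\[
T_a(v_i\otimes v_j)=
\begin{cases}
q^2\,v_i\otimes v_j&(i=j),\\
q\,v_j\otimes v_i&(i<j),\\
q\,v_j\otimes v_i+(q^2-1)\,v_i\otimes v_j&(i>j).
\end{cases}
\]
The \textbf{q-wedge space} is $\wedge^N=P_N\otimes_{\mathbf H_N}V^{\otimes N}$.
We write $z^\bm\otimes\bv_\bj=u_{k_1}\wedge\cdots\wedge u_{k_N}$, where $m(k_a)=m_a$ and $j(k_a)=j_a$.

By \cite{kms}, the wedges with $k_1>\cdots>k_N$ form a basis, and adjacent factors are reordered as follows.
If $k\equiv k'$, then $u_k\wedge u_{k'}=-u_{k'}\wedge u_k$. If $k<k'$ and $k\not\equiv k'$, then
\begin{equation}\label{straighten}
u_k\wedge u_{k'}\in-q\,u_{k'}\wedge u_k+\sum_d\R\,u_{k'-d}\wedge u_{k+d},
\end{equation}
where $0<2d<k'-k$, and $d\equiv0$ or $d\equiv k'-k$.

\subsection{The toroidal action}

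\subsubsection{}

The \textbf{q-Fock space} $F(c)$ has the basis $u_\bk=u_{k_1}\wedge u_{k_2}\wedge\cdots$, indexed by the Maya diagrams of charge $c$.
For $c=0$ we write $u_\lambda$.
Let $\rho\colon F(c)\to F(c+1)$ add $1$ to every $k_a$.

Let $F(c)_\gamma$ be spanned by the $u_\bk$ with $\sum_a\bigl(m(c-a)-m(k_a)\bigr)=\gamma$. For $c=0$ this sum is $d_0(\lambda)$.
If $N\equiv c$ and $N>\gamma l$, we regard $F(c)_\gamma$ as a subspace of $\wedge^N$ by keeping the first $N$ factors.
We call $N$ \textbf{admissible} for $\lambda$ if $N\equiv0$ and $N>l\,d_0(\lambda)$. In that case $\lambda$ has fewer than $N$ rows.

\subsubsection{}\label{action}

For an $i$-corner $X$ of $\lambda$, let $w_<(\lambda,X)$ be the number of addable $i$-nodes minus the number of removable $i$-nodes, counting only those of smaller content than $X$.
Define $w_>(\lambda,X)$ in the same way with larger content.

\begin{thm}[{\cite[3.3, 3.5]{vv-schur}, \cite{tu}, \cite{vv-fock}, \cite{stu}}]
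The algebra $U$ acts on each $F(c)$, and the action has the following properties.
\begin{enumerate}
\item[(F1)] Let $i\neq0$, $N\equiv c$ and $N>\gamma l$. Then $K_i^\pm(z)$ preserves $F(c)_\gamma$. It acts there as the operator on $\wedge^N$ given, for non-decreasing $\bj$, by
\[
h\otimes\bv_\bj\longmapsto\Bigl(\prod_{j_a=i-1}\theta(t^{l-i}Y_az)\prod_{j_a=i}\bar\theta(t^{l-i}Y_az)\Bigr)^{\pm}h\otimes\bv_\bj .
\]
\item[(F2)] $K_0^\pm(z)=\rho^{-1}K_1^\pm(tz)\,\rho$.
\item[(F3)] On $F(0)$ the zero modes are Hayashi's operators
\[
e_{i,0}u_\lambda=\sum_{X\in R_{\lambda,i}}q^{w_<(\lambda,X)}u_{\lambda\setminus X},\qquad
f_{i,0}u_\lambda=\sum_{X\in A_{\lambda,i}}q^{-w_>(\lambda,X)}u_{\lambda\cup X}.
\]
\end{enumerate}
\end{thm}

A common rescaling of $z$ in all the currents is an automorphism of $U$. In (F1) we have fixed it as in \cite{nagao}.

On diagrams with fewer than $N$ rows, the formula for $f_{i,0}$ is the usual coproduct action on $\wedge^N$ (\cite{kms}):
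\begin{equation}\label{coproduct}
f_{i,0}(h\otimes\bv)=\sum_{a=1}^Nz_a^{-\delta_{i,0}}h\otimes\bigl((\mathsf k_i^{-1})^{\otimes(a-1)}\otimes E^{i,i-1}\otimes1^{\otimes(N-a)}\bigr)\bv .
\end{equation}
Here $E^{i,j}$ are the matrix units on $V$, and $\mathsf k_i=q^{E^{i-1,i-1}-E^{i,i}}$.

\subsubsection{}\label{grading}

Grade $\K$ and $F(0)$ by $|\lambda|$. On both spaces $K_i^\pm(z)$, $e_{i,n}$ and $f_{i,n}$ have degrees $0$, $-1$ and $1$ respectively.
For $\K$ this is visible in Theorem \ref{fixed}.
On the Fock spaces, the operators in (F1) preserve $\sum k_a$, and (F2) and (F3) then give the claim for $K_0^\pm(z)$ and the zero modes.
By \eqref{Ke} and \eqref{Kf}, the other modes are obtained from the zero modes by repeated commutators with the coefficients of $z^{\mp1}$ in $\log K_i^\pm(z)$, up to nonzero scalars.

\section{Simultaneous eigenvectors}\label{eigen}

In this section we define Nagao's vectors for a fixed admissible $N$.
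We prove that they are unitriangular, that they diagonalize the $K_i^\pm(z)$ with $i\neq0$, and that $f_{i,0}$ changes the numbers $n_m$ by at most one.
Independence of $N$ and the action of $K_0^\pm(z)$ will follow in \S\ref{isom}.

\subsection{Nonsymmetric Macdonald polynomials}

\subsubsection{}\label{macdonald}

The \textbf{Bruhat order} on $\Z^N$ is generated by the following downward moves. For $a<b$, replace $(m_a,m_b)$ by
\[
(m_a-d,\,m_b+d)\quad(0<d\leq m_a-m_b)\qquad\text{or}\qquad(m_a+d,\,m_b-d)\quad(0<d<m_b-m_a).
\]
The $Y_a$ are triangular for this order. The \textbf{nonsymmetric Macdonald polynomials} $\Phi^\bm$ are the basis of $P_N$ with
\begin{gather*}
\Phi^\bm\in z^\bm+\sum_{\bn\prec\bm}\R z^\bn,\qquad Y_a\Phi^\bm=p^{m_a}q^{-2x_a}\Phi^\bm,\\
x_a=\sharp\{b\mid m_b<m_a\}+\sharp\{b>a\mid m_b=m_a\}
\end{gather*}
(\cite{cherednik}; see \cite[\S2.2, \S4]{tu} for these conventions).
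They satisfy the Knop-Sahi relation (\cite{knop}, \cite{sahi})
\begin{equation}\label{KS}
\Phi^{(m_2,\ldots,m_N,m_1+1)}=p^{-m_1}z_N\,\omega\,\Phi^\bm .
\end{equation}

\subsection{The vectors and their properties}

\subsubsection{}\label{vectors}

Let $N$ be admissible for $\lambda$.
Rearrange $k_1>\cdots>k_N$ into a sequence $\kappa_1,\ldots,\kappa_N$ along which $j(\kappa_a)$ is non-decreasing, keeping congruent entries in decreasing order.
Put $\ubm=(m(\kappa_a))_a$ and $\ubj=(j(\kappa_a))_a$, and let $\varepsilon$ be the number of pairs $a<b$ with $\kappa_a<\kappa_b$.

\begin{dfn}
$\Psi^\lambda=(-q)^{-\varepsilon}\,\Phi^\ubm\otimes\bv_\ubj\in\wedge^N$.
\end{dfn}

\begin{rem}
This is the vector $\Psi^\lambda_0$ of \cite[6.2.8]{nagao}, which is normalized there by taking the coefficient of $u_\lambda$ to be $1$.
That normalization requires the factor $(-q)^{-\varepsilon}$, printed as $q^{-\varepsilon}$. It also requires $\ubm$ to increase along each constant block of $\ubj$, as in \cite[7.1.1]{nagao}; the opposite order is printed in \cite[6.2.1]{nagao}.
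\end{rem}

\subsubsection{}\label{triangular}

\begin{prop}
$\Psi^\lambda-u_\lambda$ is a linear combination of vectors $u_\mu$ with
\[
|\mu|=|\lambda|,\qquad d_0(\mu)=d_0(\lambda),\qquad\ct(\mu)<\ct(\lambda).
\]
In particular, the $\Psi^\lambda$ with $d_0(\lambda)=\gamma$ form a basis of $F(0)_\gamma$.
\end{prop}

\begin{proof}
By a \emph{contraction} of a sequence we mean replacing two entries $k<k'$ by $k+d$ and $k'-d$, where $0<d<k'-k$ and the pair of residues is preserved.
A contraction preserves the sum of the entries and the sum of their levels. It does not lower the minimum, and it strictly lowers the sum of the squares.

Consider a Bruhat move at $a<b$ applied to $z^\bn\otimes\bv_\ubj=u_{\kappa'_1}\wedge\cdots\wedge u_{\kappa'_N}$.
It shifts $\kappa'_a$ and $\kappa'_b$ towards each other by $ld$. We have
\[
\kappa'_b-\kappa'_a=l(n_a-n_b)+e,\qquad 0\leq e<l,
\]
because $\ubj$ is non-decreasing.
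So the move is a contraction, unless it exchanges two congruent entries with $\kappa'_a<\kappa'_b$.
The sequence $\kappa$ contains no such pair. Hence every term of $\Phi^\ubm\otimes\bv_\ubj$ other than $z^\ubm\otimes\bv_\ubj$ comes from $\kappa$ by exchanges and at least one contraction.

The reordering rules of \ref{wedge} also involve only exchanges and contractions.
Sorting $\kappa$ takes $\varepsilon$ exchanges of incongruent neighbours, which gives $(-q)^\varepsilon u_\lambda$.
Every other ordered wedge that occurs involves a contraction. Its entries are at least $-N$, so it is some $u_\mu$, and $|\mu|=|\lambda|$ and $d_0(\mu)=d_0(\lambda)$.
Finally, adding a node of content $k$ raises $\sum_{a\leq N}k_a^2$ by $2k-1$. So among diagrams of equal size, a smaller sum of squares means a smaller value of $\ct$.
\end{proof}

\subsubsection{}\label{eigenvalue}

\begin{prop}
For $i\neq0$ we have $K_i^\pm(z)\Psi^\lambda=\Theta_{\lambda,i}(z)^\pm\Psi^\lambda$.
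\end{prop}

\begin{proof}
For $\bm=\ubm$, the number $x_a$ of \ref{macdonald} counts the entries larger than $\kappa_a$.
So if $\kappa_a=k=k_{x+1}$, then $Y_a$ acts on $\Phi^\ubm$ by $p^{m(k)}q^{-2x}$.
By (F1), $\Psi^\lambda$ is an eigenvector, and the entry $k$ contributes the factor
\[
\bar\theta\bigl(z/(q^{2x}t^k)\bigr)\ \text{ if }k\equiv i,\qquad\quad
\theta\bigl(z/(q^{2x}t^{k+1})\bigr)\ \text{ if }k\equiv i-1 .
\]
If $k\equiv i$ and both $k$ and $k-1$ occur, their factors cancel, since $\bar\theta(w)\theta(q^{-2}w)=1$.
The discarded entries $k_{N+1},k_{N+2},\ldots$ fill whole levels, so they separate no such pair and give no $i$-corner.
By \ref{maya}, the remaining factors are those of $\Theta_{\lambda,i}$.
\end{proof}

\subsubsection{}\label{support}

\begin{lem}
Let $\lambda=\nu\cup X$ with $X\in A_{\nu,i}$, and let $N$ be admissible for $\lambda$.
Then $f_{i,0}\Psi^\nu$ lies in the span of the $\Psi^\mu$ with $\mu$ in
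\[
\mathcal S=\bigl\{\mu\ \big|\ d_0(\mu)=d_0(\lambda),\ \ |n_m(\mu)-n_m(\nu)|\leq1\ \text{for all }m\bigr\}.
\]
\end{lem}

\begin{proof}
Let $W(\bm)$ be the span of the $\Phi^\bn$ with $\bn$ a permutation of $\bm$.
By \ref{macdonald}, these spaces are the eigenspaces of $Y_1+\cdots+Y_N$, so they are stable under all $g_a$ and $Y_a$.
Hence they are stable under $\omega=q^{N-1}g_{N-1}\cdots g_1Y_1$, and $\wedge^N$ is the direct sum of the distinct spaces $W(\bm)\otimes_{\mathbf H_N}V^{\otimes N}$.

Let $\mathbf e_b$ be the $b$-th coordinate vector.
Relation \eqref{KS} gives $z_N^{-1}\Phi^\bn\in W(\bn-\mathbf e_N)$. Since $z_a^{-1}=g_a^{-1}z_{a+1}^{-1}g_a^{-1}$, we obtain
\[
z_a^{-1}W(\bm)\subset\sum_bW(\bm-\mathbf e_b)\qquad(1\leq a\leq N).
\]
Let $\ubm$ be the sequence attached to $\nu$.
By \eqref{coproduct}, $f_{i,0}\Psi^\nu$ has components only in the summands indexed by $\ubm$ and by the $\ubm-\mathbf e_b$.
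It also lies in $F(0)_{d_0(\lambda)}$, by (F3), so we may expand it in the basis $\{\Psi^\mu\}$ of that space.
Each $\Psi^\mu$ lies in the summand indexed by the levels of the first $N$ entries of its Maya diagram. Therefore only $\mu\in\mathcal S$ can occur.
\end{proof}

\begin{rem}
The currents with $i\neq0$ do not separate all diagrams of a given weight, contrary to \cite[6.2.5]{nagao}.
The rectangles $(l^{2l})$ and $((2l)^l)$ have the same numbers $d_i$, and all their corners are $0$-nodes.
This is why we need the lemma.
\end{rem}

\section{Isomorphism}\label{isom}

We first show that an isomorphism exists and that it sends $b_\lambda$ to a multiple of $\Psi^\lambda$.
We then compute one matrix element for each $\lambda$ and deduce the multiple.

\subsection{Comparison of the two bases}

\subsubsection{}\label{existence}

\begin{prop}
There is a unique isomorphism of $U$-modules $\varphi\colon\K\to F(0)$ with $\varphi(b_\emptyset)=u_\emptyset$.
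\end{prop}

\begin{proof}
By \ref{grading}, all $e_{i,n}$ kill $b_\emptyset$ and $u_\emptyset$.
The two vectors also have the same eigenvalues under $U^0$.
For $i\neq0$ this is Proposition \ref{eigenvalue}, since $\Psi^\emptyset=u_\emptyset$.
For $i=0$, apply (F1) to $\rho u_\emptyset\in F(1)_0$ with $N=1$.
This vector becomes $z_1^{-1}\otimes v_0$, on which $Y_1$ acts by $p^{-1}$.
By (F2), $K_0^\pm(z)$ acts on $u_\emptyset$ by $\theta(t^{l-1}p^{-1}\cdot tz)^\pm=\theta(z)^\pm=\Theta_{\emptyset,0}(z)^\pm$.

Let $L\subset\K\oplus F(0)$ be the submodule generated by $v=(b_\emptyset,u_\emptyset)$.
Then $L=U^-v$, so $L$ is graded and $L_0=\R v$.
The submodule $L\cap\K$ does not contain $b_\emptyset$, so it is zero by Lemma \ref{irreducible}. Thus $L\to F(0)$ is injective.
By the same lemma $L\to\K$ is surjective.
In each degree $n$, both $\K$ and $F(0)$ have dimension equal to the number of partitions of $n$.
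So both projections are isomorphisms.
Uniqueness holds because $b_\emptyset$ generates $\K$.
\end{proof}

\subsubsection{}\label{proportional}

\begin{prop}
For every $\lambda$ and every admissible $N$, we have $\varphi(b_\lambda)=c_\lambda\Psi^\lambda$ with $c_\lambda\in\R^\times$.
\end{prop}

\begin{proof}
We use induction on $|\lambda|$, starting from $c_\emptyset=1$.
Write $\lambda=\nu\cup X$ with $X$ an $i$-node. Then $N$ is admissible for $\nu$, and
\[
\sum_{X'\in A_{\nu,i}}\mathsf f(\nu,X')\,\varphi(b_{\nu\cup X'})=c_\nu\,f_{i,0}\Psi^\nu\in\sum_{\mu\in\mathcal S}\R\,\Psi^\mu
\]
by Lemma \ref{support}. Every $\nu\cup X'$ belongs to $\mathcal S$.

For two members of $\mathcal S$, the numbers $n_m$ differ by at most $2<l$.
By Lemma \ref{separate} (2), the functions $\Theta_{\mu,j}$ with $j\neq0$ therefore distinguish the members of $\mathcal S$.
These functions are the eigenvalues of the $K_j^\pm(z)$ on both $\varphi(b_\mu)$ and $\Psi^\mu$.
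Taking the component with the eigenvalues of $\lambda$ gives $\mathsf f(\nu,X)\,\varphi(b_\lambda)\in\R\,\Psi^\lambda$, and $\mathsf f(\nu,X)\neq0$.
\end{proof}

So $\Psi^\lambda$ is the multiple of $\varphi(b_\lambda)$ in which $u_\lambda$ has coefficient $1$. This gives the following.

\begin{cor}
The vector $\Psi^\lambda\in F(0)$ does not depend on $N$, and it is an eigenvector of $K_0^\pm(z)$. Moreover
\begin{equation}\label{transport}
e_i(z)\Psi^\lambda=\sum_{X\in R_{\lambda,i}}\delta(X/z)\,E(\lambda,X)\,\Psi^{\lambda\setminus X},\qquad
E(\lambda,X)=\frac{c_{\lambda\setminus X}}{c_\lambda}\,\mathsf e(\lambda,X).
\end{equation}
\end{cor}

\subsection{Removing the last node}

\subsubsection{}\label{leading}

\begin{lem}
Let $S$ consist of the $k$ $i$-corners of $\lambda$ of smallest content, and suppose that all of them are removable.
Then the coefficient of $\Psi^{\lambda\setminus S}$ in $e_{i,0}^{\,k}\Psi^\lambda$ equals the coefficient of $u_{\lambda\setminus S}$ in $e_{i,0}^{\,k}u_\lambda$.
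\end{lem}

\begin{proof}
We show that both equal the coefficient of $u_{\lambda\setminus S}$ in $e_{i,0}^{\,k}\Psi^\lambda$.
Among all sets $S'$ of $k$ $i$-corners, $S$ is the unique one with the smallest sum of contents.

By \eqref{transport}, $e_{i,0}^{\,k}\Psi^\lambda$ is a combination of vectors $\Psi^{\lambda\setminus S'}$.
For $S'\neq S$ we have $\ct(\lambda\setminus S')<\ct(\lambda\setminus S)$, so $u_{\lambda\setminus S}$ does not occur in $\Psi^{\lambda\setminus S'}$ by Proposition \ref{triangular}. This gives the first equality.

If $u_{\lambda\setminus S}$ occurs in $e_{i,0}^{\,k}u_\mu$, then $\mu=(\lambda\setminus S)\cup S'$ for some $S'$, and so $\ct(\mu)\geq\ct(\lambda)$.
The only such $u_\mu$ occurring in $\Psi^\lambda$ is $u_\lambda$. This gives the second.
\end{proof}

\subsubsection{}\label{last}

For $\lambda\neq\emptyset$ we use the following notation from now on.
Let $B=(x,y)$ be the last node of the last row, let $i\equiv y-x$, and put $\nu=\lambda\setminus B$.
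Let $C=(x+1,0)$ be the addable node that begins a new row.
It is the only corner of $\lambda$ of smaller content than $B$, and it is an $i$-node exactly when $y+1\equiv0$.
Put $\chi=1$ in that case and $\chi=0$ otherwise.

\begin{prop}
$E(\lambda,B)=\theta(B/C)^\chi$.
\end{prop}

\begin{proof}
If $\chi=0$, then $B$ is the $i$-corner of smallest content. Lemma \ref{leading} with $k=1$ and (F3) give $E(\lambda,B)=1$.

Let $\chi=1$ and put $\mu=\lambda\cup C$.
The two $i$-corners of $\mu$ of smallest content are $C$ and $B$, in this order, and both are removable since $y\geq1$.
The case just treated gives $E(\mu,C)=1$.
The two ways of removing $B$ and $C$ from $\mu$ have the coefficients
\[
\alpha=E(\mu,C)\,E(\lambda,B)=E(\lambda,B),\qquad\beta=E(\mu,B)\,E(\mu\setminus B,C).
\]
Lemma \ref{leading} with $k=2$ and (F3) give
\[
\alpha+\beta=q+q^{-1}.
\]
Now apply \eqref{ee} to $\Psi^\mu$ and take the coefficient of $\delta(B/z)\,\delta(C/w)\,\Psi^\nu$. This gives
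\[
(B-q^2C)\,\alpha=(q^2B-C)\,\beta .
\]
Solving the two equations, we find $\alpha=(qB-q^{-1}C)/(B-C)=\theta(B/C)$.
\end{proof}

\subsection{Normalizations}

\subsubsection{}\label{normalization}

In the notation of \ref{last}, put $\mathcal A=A_{\lambda,i}\setminus\{C\}$.

\begin{dfn}
Let
\[
N(\lambda)=\prod\bigl(s^{-\mathrm{leg}(X)}t^{\mathrm{arm}(X)+1}-1\bigr),
\]
where $X$ runs over the nodes of $\lambda$ whose hook length is divisible by $l$.
Define $M(\lambda)$ by $M(\emptyset)=1$ and
\[
M(\lambda)=M(\nu)\,(-r)^{-d_{i-1}(\lambda)}\,B^\chi\prod_{A\in\mathcal A}\bigl(-q^{-1}A\bigr)\prod_{R\in R_{\nu,i}}\bigl(-q^{-1}R^{-1}\bigr).
\]
\end{dfn}

\begin{lem}
\[
\frac{N(\lambda)}{N(\nu)}=(q^2B/C-1)^\chi\prod_{A\in\mathcal A}(A/B-1)\prod_{R\in R_{\nu,i}}(q^2R/B-1)^{-1}.
\]
\end{lem}

\begin{proof}
For a monomial $w=s^at^b$, put $\eta(w)=w-1$ if $a\equiv b$, and $\eta(w)=1$ otherwise.
Only the hooks in the row and the column of $B$ change.
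The row contributes $\eta(t^{y+1})$, and $t^{y+1}=q^2B/C$.

For $a<x$, let $R_a$ be the last node of row $a$ and let $A_a$ be the node after it.
The node $(a,y)$ contributes $\eta(A_a/B)/\eta(q^2R_a/B)$.
When rows $a$ and $a+1$ of $\nu$ have equal length, we have $a+1<x$ and $q^2R_a=A_{a+1}$, so two factors cancel.
The surviving $A_a$ and $R_a$ are the addable and removable nodes of $\nu$ in the rows before row $x$.
Only the $i$-nodes among them contribute, and these form the sets $\mathcal A$ and $R_{\nu,i}$.
\end{proof}

\subsection{Main theorem}\label{main}

\begin{thm}
The linear map $\K\to F(0)$ defined by
\[
N(\lambda)\,b_\lambda\longmapsto M(\lambda)\,\Psi^\lambda
\]
is an isomorphism of $U$-modules.
\end{thm}

\begin{proof}
We show that this map is $\varphi$, that is, $N(\lambda)c_\lambda=M(\lambda)$. This holds for $\lambda=\emptyset$.
For $\lambda\neq\emptyset$, \eqref{transport} and Proposition \ref{last} give
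\[
\frac{N(\lambda)\,c_\lambda}{N(\nu)\,c_\nu}=\frac{N(\lambda)}{N(\nu)}\cdot\frac{\mathsf e(\lambda,B)}{\theta(B/C)^\chi}.
\]
Substitute Lemma \ref{normalization} and Theorem \ref{fixed}.
Besides $(-r)^{-d_{i-1}(\lambda)}$, the right side has one factor for each $A\in\mathcal A$, one for each $R\in R_{\nu,i}$, and one for $C$ if $\chi=1$. These factors are
\begin{gather*}
\frac{A/B-1}{q(A^{-1}-B^{-1})}=-q^{-1}A,\qquad
\frac{q^{-1}R^{-1}-qB^{-1}}{q^2R/B-1}=-q^{-1}R^{-1},\\
\frac{q^2B/C-1}{q(C^{-1}-B^{-1})\,\theta(B/C)}=B .
\end{gather*}
So the right side is $M(\lambda)/M(\nu)$, and the theorem follows by induction.
\end{proof}

\begin{rem}
The product $N(\lambda)$ is that of \cite[7.2.1]{nagao}.
The recursion for $M(\lambda)$ is printed in \cite[7.2.2]{nagao} with $r$ in place of $-r^{-1}$, without the signs in the two products, and with the condition $y\equiv0$ in place of $y+1\equiv0$.
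The form given here is forced, because the isomorphism is unique up to a scalar.
For example, $\varphi(b_{(1)})=u_{(1)}$, while $f_{1,0}b_{(1)}=-r\,b_{(2)}$ and $f_{1,0}u_{(1)}=u_{(2)}$. Hence $M((2))=-r^{-1}$.
\end{rem}

\end{document}
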